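\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\pf}[1]{\medskip\noindent{\bf\textit{Proof#1:}} }
\newcommand{\step}[2]{\medskip\noindent\textsl{#1.- #2.} }

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lema}[teo]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Large time behavior without periodicity]{Large Time Behavior for Integro-Differential Equations with Coercive Hamiltonians in Non-Periodic and Random Media.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamilton-Jacobi equations in $\R^N$ with a coercive, possibly nonconvex Hamiltonian and a nonlocal diffusion of order $\sigma<1$. With no periodicity, stationarity or confinement assumption, we prove that solutions are Lipschitz continuous uniformly in time and converge, up to a function of time, to the unique solution of an ergodic problem. For the fractional Laplacian in an i.i.d.\ medium of arbitrary strength, with $N>2\sigma$, we prove that the ergodic problem has a stationary solution. It attracts the evolution at the optimal rate $t^{1-N/(2\sigma)}$ and has a Gaussian scaling limit. Convergence in arbitrary media fails for every $\sigma\geq1$, and convergence in i.i.d.\ media fails for every $\sigma>1$.
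\end{abstract}

\maketitle

\section{Introduction.}

In~\cite{BKLT}, Barles, Koike, Ley and Topp determine the large time behavior of periodic solutions of equations modeled on
\begin{equation}\label{model}
\partial_t u+(-\Delta)^{\sigma/2}u+H(x,Du)=0\quad\mbox{in } Q=\R^N\times(0,\infty),
\end{equation}
where $\sigma\in(0,2)$ and $H$ behaves like $b(x)|p|^m-f(x)$ with $m>\max\{1,\sigma\}$. The gradient term produces a H\"older estimate, which on the torus bounds the oscillation of $u$. This gives a solution $(w,c)$ of the \textsl{ergodic problem}
\begin{equation}\label{E}\tag{E}
(-\Delta)^{\sigma/2}w+H(x,Dw)=c\quad\mbox{in }\R^N,
\end{equation}
and a strong maximum principle shows that $u+ct$ converges to $w$, up to a constant. The Hamiltonian need not be convex. Related periodic results are proved in~\cite{BCCI,BLT}, and recent regularity estimates in~\cite{CLLT}.

All three steps use the compactness of the torus. We ask what remains when the medium is arbitrary, or random. For local equations, little remains in general. Without periodicity, convergence may fail for strictly convex Hamiltonians~\cite{BS}, and positive results such as~\cite{BR,II} need convexity and structure at infinity. In stationary ergodic media, the ergodic problem may have no sublinear solution even when $H$ is convex~\cite{LS}; see~\cite{CS} for existence under further conditions. Without convexity, even the ergodic constant may fail to exist~\cite{Z,FFZ}. Under independence assumptions, algebraic bounds for the fluctuations are known for convex or positively homogeneous Hamiltonians~\cite{ACS,AC}. For nonlocal equations, the ergodic problem in $\R^N$ has been studied with a source growing at infinity~\cite{BrC,BT}, and stochastic homogenization with a convex Hamiltonian~\cite{JZ}.

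We show that the situation is quite different when $\sigma<1$. Suppose that $H$ is bounded and uniformly continuous in $x$, locally Lipschitz in $p$, and grows at least like $|p|^m$ with $m>\sigma$. Nothing else is assumed about its dependence on $x$. Then solutions with bounded Lipschitz data remain uniformly Lipschitz, although their oscillation may tend to infinity (Theorem~\ref{teoreg}). Moreover, there is a function $w$, independent of the initial data, such that
\begin{equation}\label{intro1}
|u(x,t)-u(0,t)-w(x)|\leq C(1+|x|)(1+t)^{1-1/\sigma}.
\end{equation}
It is the unique solution of~\eqref{E}, once the operator is normalized at infinity (Theorem~\ref{teoLTB}). These results hold for a class of L\'evy measures which may be degenerate or singular near the origin. They include the sublinear range $\sigma<m\leq1$, for which~\cite{BKLT} gives regularity but no oscillation bound.

In the second part we consider~\eqref{model} in random media. The ergodic constant $c$ exists in every stationary ergodic medium. If the medium is generated by i.i.d.\ variables and $N>2\sigma$, which is automatic for $N\geq2$, we prove that~\eqref{E} has a solution $w$ which is \emph{itself a stationary random field}. The solution issued from $0$ satisfies
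\begin{equation}\label{intro2}
u(x,t)+ct-w(x)=O\big(t^{1-N/(2\sigma)}\big)
\end{equation}
in every moment (Theorem~\ref{teorandom}). At large scales, $w$ converges in law to a multiple of $(-\Delta)^{-\sigma/2}$ applied to white noise, and the rate in~\eqref{intro2} is attained whenever this multiple is nonzero (Theorem~\ref{teoCLT}). Results of this precision are known for linear elliptic equations~\cite{GO,AKM}, and for the KPZ equation in dimension $N\geq3$ with weak noise~\cite{DGRZ}. We know of no earlier one for Hamilton-Jacobi equations which requires neither convexity nor smallness of the disorder.

The reason is that the two terms of the equation exchange roles. At small scales the Hamiltonian dominates, as in~\cite{BKLT}. It provides Lipschitz bounds, but kinks may form. The difference of two solutions then solves a linear equation with a bounded drift, about which nothing more is known. At scale $R$ this drift has relative size $R^{\sigma-1}$, which is summable over large dyadic scales. That the nonlinearity is negligible at large times for $\sigma<1$ was shown by Alibaud, Imbert and Karch~\cite{AIK} for the unforced fractal Burgers equation. In our problem it is not negligible, since it determines $c$ and $w$, but its effect on \emph{differences} can be controlled.

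We borrow several tools. The two-point argument of Section~\ref{secreg} follows~\cite{IL,KNV}, with moduli that do not vanish at the origin as in~\cite{K}. Lemma~\ref{lemacoupling} is an analytic form of the coupling of Luo and Wang~\cite{LW}. Normalizing the operator at infinity is an idea of~\cite{DSV}. Martingale decompositions are standard in stochastic homogenization; see~\cite{ACS,BSW}.

Section~\ref{secreg} contains the regularity results and Section~\ref{secLTB} the convergence in arbitrary media. In Section~\ref{secheat} we compare differences of solutions with the fractional heat equation, and in Section~\ref{secrandom} we apply this to random media. Section~\ref{secex} shows that the restrictions on $\sigma$ and $N$ are needed.

\medskip
\noindent{\bf Basic Notation.}
We write $B_r(x)$ for open balls, $B_r=B_r(0)$ and $B=B_1$. The sup norm is $\|\cdot\|$, and $v(t)$ stands for $v(\cdot,t)$. We set $\phi^*(x)=\sup_{B_1(x)}|\phi|$. Equations and inequalities are understood in the viscosity sense~\cite{CIL,BI}. The constant $C$ may change from line to line.

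\section{Regularity.}\label{secreg}

\subsection{Assumptions and Main Regularity Results.}
Until Section~\ref{secex} we fix $\sigma\in(0,1)$. Let
$$
I\phi(x)=\int_{\R^N}[\phi(x+z)-\phi(x)]\,\nu(dz),
$$
where the nonnegative measure $\nu$ satisfies the following conditions.

\medskip
\noindent{\bf (M1)} \textsl{There is $C_\nu$ such that $\int\min\{1,|z|/\delta\}\,\nu(dz)\leq C_\nu\delta^{-\sigma}$ for $\delta\in(0,1]$.}

\medskip
\noindent{\bf (M2)} \textsl{There is $\lambda>0$ such that $\nu(dz)\geq\lambda|z|^{-N-\sigma}dz$ on $B^c$.}

\medskip
The first says that $I$ has order at most $\sigma$. The second concerns long jumps only. Both hold for $I=-(-\Delta)^{\sigma/2}$. On the Hamiltonian we assume:

\medskip
\noindent{\bf (H1)} \textsl{For each $R$, $H$ is bounded and uniformly continuous on $\R^N\times B_R$, and Lipschitz in $p$ there, uniformly in $x$.}

\medskip
\noindent{\bf (H2)} \textsl{There are $m>\sigma$ and $b_0,A>0$ such that $H(x,p)\geq b_0|p|^m-A$.}

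\medskip
By the \textsl{data} we mean $N,\sigma$ and the bounds in these assumptions, apart from the modulus of continuity in $x$. We consider
\begin{equation}\label{CP}\tag{CP}
\partial_tu-Iu+H(x,Du)=0\quad\mbox{in }Q,\qquad u(0)=u_0\in W^{1,\infty}(\R^N).
\end{equation}

Solutions, subsolutions and supersolutions of evolution problems are always required to be bounded and Lipschitz on $\R^N\times[0,T]$ for each $T$. By (M1), $Iu$ is then bounded and uniformly continuous on these sets. Thus~\eqref{CP} is a first-order equation with the continuous right-hand side $Iu$. By dominated convergence, $Iu$ passes to locally uniform limits of families with uniform bounds, and so do viscosity inequalities.

For $\phi\in W^{1,\infty}(\R^N)$ let
$$
[\phi]=\|D\phi\|+\|I\phi\|+\sup_{x,y}\frac{|\phi(x)-\phi(y)|}{(1+|x-y|)^\sigma}.
$$

\begin{teo}\label{teoreg}
Assume (M1), (M2), (H1), (H2). Then~\eqref{CP} has a unique solution, and
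$$
\|\partial_tu\|+\sup_{t\geq0}\,[u(t)]\leq C,
$$
where $C$ depends only on the data and on an upper bound for $[u_0]$.
\end{teo}

For $K,\eta\geq0$, let $\cL(K,\eta)$ be the class of functions satisfying
$$
|\partial_tv-Iv|\leq K|Dv|+\eta\quad\mbox{in }Q.
$$
This means that $v$ is a subsolution of the upper inequality and a supersolution of the lower one. The second result is a Lipschitz estimate at large scales for this class.

\begin{teo}\label{teoflat}
Assume (M1), (M2). If $v\in\cL(K,\eta)$, then
$$
|v(x,t)-v(y,t)|\leq C\|v(0)\|\,\frac{1+|x-y|}{(1+t)^{1/\sigma}}+2\eta t,
$$
where $C$ depends only on $N,\sigma,\lambda,K$.
\end{teo}

\subsection{Key Technical Lemmas.}
The inequalities defining $\cL(K,\eta)$ are invariant under translations. Hence, when we maximize over $\R^N$, we may assume that the supremum is attained: translate along a maximizing sequence and pass to a locally uniform limit.

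\begin{lema}\label{lemadiff}
(i) Let $u$ be a subsolution for the Hamiltonian $H$ and $\tilde u$ a supersolution for $\tilde H$, both $L$-Lipschitz in $x$. Assume that
$$
|H(x,p)-\tilde H(x,q)|\leq K|p-q|+f(x)\quad\mbox{for }|p|,|q|\leq L,
$$
with $f$ continuous. Then $v=u-\tilde u$ satisfies $\partial_tv-Iv\leq K|Dv|+f$.

(ii) If $\partial_tv-Iv\leq K|Dv|+\eta(t)$ with $\eta$ continuous, then $\sup v(t)\leq\sup v(0)+\int_0^t\eta$.
\end{lema}

\pf{} (i) If $v-\phi$ has a strict local maximum, maximize
$$u(x,t)-\tilde u(y,s)-\phi(x,t)-\epsilon^{-1}(|x-y|^2+|t-s|^2)$$
nearby. The two spatial gradients have norm at most $L$ and differ by $D\phi$. Subtract the viscosity inequalities and let $\epsilon\to0$, using the continuity of $H$, $Iu$ and $I\tilde u$.

(ii) At a maximum point of $v-\int_0^t\eta-\epsilon t$ over $\R^N\times[0,T]$ we have $Iv\leq0$. If $t>0$ there, the inequality gives $\epsilon\leq0$. So $t=0$, and we let $\epsilon\to0$. \qed

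\medskip
In particular the comparison principle holds for~\eqref{CP}, and the difference of two solutions belongs to $\cL(K,0)$, with $K$ determined by their Lipschitz constants.

\begin{lema}\label{lemacoupling}{\bf (Two-Point Estimate)}
Let $v$ be Lipschitz in $\R^N$, $\Phi:[0,\infty)\to\R$ and $\delta\geq0$. Assume that $v(x')-v(y')\leq\Phi(|x'-y'|)+\delta$ for all $x',y'$, with equality at $(x,y)$. Let $r=|x-y|$. Then
$$
\int[v(x+z)-v(x)-v(y+z)+v(y)]\,\nu(dz)\leq-c_0\,\frac{2\Phi(r)-\Phi(2r)}{(1+r)^{\sigma}},
$$
where $c_0=c_0(N,\sigma,\lambda)>0$.
\end{lema}

\pf{} Call the integrand $-d(z)$, so that $d\geq0$, and put $h=x-y$. Since $y+z+h=x+z$,
$$
d(z)+d(z+h)=2(v(x)-v(y))-\big(v(x+z+h)-v(y+z)\big)\geq2\Phi(r)-\Phi(2r).
$$
If $|z|>1+r$, then $1<|z+h|\leq2|z|$. By (M2),
$$
2\int d(z)\,\nu(dz)\geq\lambda\int_{|z|>1+r}\frac{d(z)+d(z+h)}{(2|z|)^{N+\sigma}}\,dz ,
$$
and the result follows. \qed

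\begin{lema}\label{lemamodulus}
Let $g$ be continuous and nondecreasing, and let $|\partial_tv-Iv|\leq g(|Dv|)$ in $Q$. Let $\Phi(r,t)>0$ be continuous for $r,t\geq0$ and $C^1$ for $r>0$, with $\Phi\to\infty$ as $r\to\infty$, locally uniformly in $t$. Assume that
\begin{equation}\label{barrier}
\partial_t\Phi+c_0\,\frac{2\Phi(r,t)-\Phi(2r,t)}{(1+r)^\sigma}>2g(|\partial_r\Phi|)
\end{equation}
whenever $r,t>0$ and $\Phi(r,t)<\mathrm{osc}\,v(t)$. If the inequality $v(x,t)-v(y,t)\leq\Phi(|x-y|,t)$ holds for all $x,y$ at $t=0$, then it holds for all $t$.
\end{lema}

\pf{} Otherwise $v(x,t)-v(y,t)-\Phi(|x-y|,t)$ has a positive supremum $\delta$ over $t\in[0,T]$, for some $T$. Along a maximizing sequence $|x-y|$ is bounded, so we may assume that $\delta$ is attained at $(x,y,t)$. Then $t>0$, $r=|x-y|>0$ and $\Phi(r,t)<\mathrm{osc}\,v(t)$. Doubling the time variable, and subtracting the viscosity inequalities at $x$ and $y$, we get
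$$
\partial_t\Phi\leq Iv(x,t)-Iv(y,t)+2g(|\partial_r\Phi|).
$$
By Lemma~\ref{lemacoupling}, this contradicts~\eqref{barrier}. \qed

\medskip
We shall use the function $\varphi(r)=(R+r)^\sigma$, with $R\geq1$. It satisfies
\begin{equation}\label{varphi}
2\varphi(r)-\varphi(2r)\geq(2-2^\sigma)\varphi(r),\qquad\varphi(r)\geq(1+r)^\sigma,\qquad0<\varphi'\leq R^{\sigma-1}.
\end{equation}

\subsection{Proofs of the Main Theorems.}\mbox{}

\pf{ of Theorem~\ref{teoreg}} Let $g(s)=\sup\{|H(x,p)|:x\in\R^N,|p|\leq s\}$. In the first four steps $u$ is a given solution.

\step{1}{Time derivative} Let $C_0=\|Iu_0\|+g(\|Du_0\|)$. Then $u_0+C_0t$ is a supersolution and $u_0-C_0t$ is a subsolution. Comparison and translation in time give $|\partial_tu|\leq C_0$. Consequently, for each $t>0$, the function $u(t)$ satisfies
\begin{equation}\label{frozen}
|H(x,Du)-Iu|\leq C_0\quad\mbox{in }\R^N.
\end{equation}

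\step{2}{Growth} Choose $\Lambda\geq[u_0]$ with $c_0(2-2^\sigma)\Lambda>2g(1)$, and then $R$ with $\Lambda R^{\sigma-1}\leq1$. By~\eqref{varphi}, $\Phi=\Lambda\varphi$ satisfies~\eqref{barrier}. Hence
\begin{equation}\label{growth}
|u(x,t)-u(y,t)|\leq C(1+|x-y|)^\sigma .
\end{equation}

\step{3}{Long jumps} Set $J\phi(x)=\int_{B^c}[\phi(x+z)-\phi(x)]\nu(dz)$. Estimate~\eqref{growth} is just too weak to bound $Ju$ directly, but it gives
\begin{equation}\label{Josc}
|Ju(x,t)-Ju(y,t)|\leq C\nu(B^c)(1+|x-y|)^\sigma .
\end{equation}
Fix $(x_0,t)$ and let $y$ minimize $u(\cdot,t)+|\cdot-x_0|^2$. By~\eqref{growth}, $|y-x_0|\leq C$. By~\eqref{frozen}, $Iu(y,t)\leq C_0+g(2|y-x_0|)\leq C$. By minimality, $u(y+z,t)-u(y,t)\geq-C|z|$ for $z\in B$, so that $(I-J)u(y,t)\geq-C$. Therefore $Ju(y,t)\leq C$, and~\eqref{Josc} gives $Ju(x_0,t)\leq C$. A maximum point of $u(\cdot,t)-|\cdot-x_0|^2$ gives the lower bound in the same way.

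\step{4}{Gradient} Let $L=\|Du(t)\|$, which is finite, and suppose $L\geq1$. By~\eqref{growth}, Step 3 and (M1),
$$
\|Iu(t)\|\leq C+\int_B\min\{L|z|,C\}\,\nu(dz)\leq CL^\sigma .
$$
Using~\eqref{frozen} at points of differentiability, we get $b_0L^m\leq CL^\sigma$. Hence $L\leq C$, and then $\|Iu(t)\|\leq C$.

\step{5}{Existence} Uniqueness follows from Lemma~\ref{lemadiff}. Let $H^n$ be a mollification of $H$ in $x$ at scale $1/n$, let $\pi_n$ be the projection on $\bar B_n$, and set
$$H_n(x,p)=H^n(x,\pi_np)+(|p|-n)^+.$$
This Hamiltonian is globally Lipschitz. Perron's method and the comparison principle~\cite{BI} give a solution $u_n$, which is Lipschitz on bounded time intervals by comparison with its translates. We have $|H_n(x,p)|\leq g(|p|)+|p|$, and $H_n$ satisfies (H2) with exponent $\min\{m,1\}$ and constants independent of $n$. The estimates in Steps 1--4 depend only on these bounds, so we can let $n\to\infty$ along a subsequence. \qed

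\pf{ of Theorem~\ref{teoflat}} By homogeneity we may assume $\|v(0)\|\leq1$. Then $\mathrm{osc}\,v(t)\leq2+2\eta t$ by Lemma~\ref{lemadiff}. The function $h(s)=s/(1+s^\sigma)$ is unbounded and satisfies
$$
0\leq h'\leq1,\qquad h(1)=\tfrac12,\qquad2h(s)-h(2s)\geq\tfrac13(2^\sigma-1)s^{1+\sigma}\ \mbox{ for }s\leq1 .
$$
We apply Lemma~\ref{lemamodulus} with $g(s)=Ks+\eta$ and
$$
\Phi(r,t)=5h\Big(\frac r{\ell(t)}\Big)+\frac{\Lambda\varphi(r)}{\ell(t)}+2\eta t,\qquad\ell(t)=(\ell_0^\sigma+\epsilon\sigma t)^{1/\sigma}.
$$
Here $\Lambda>2$ and $\epsilon>0$ are chosen below, $R$ is such that $\Lambda R^{\sigma-1}\leq1$, and $\ell_0=\Lambda R^\sigma/2\geq1$. Then $\Phi(r,0)\geq2$.

If $\Phi(r,t)<2+2\eta t$, then $r<\ell$. We have $\ell'/\ell=\epsilon\ell^{-\sigma}$ and $0\leq\partial_r\Phi\leq6/\ell$. After multiplication by $\ell$, we see that~\eqref{barrier} follows from
\begin{equation}\label{check}
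\frac{c_1}{(1+r)^\sigma}\big(r^{1+\sigma}\ell^{-\sigma}+\Lambda\varphi\big)>5\epsilon r\ell^{-\sigma}+\epsilon\ell^{-\sigma}\Lambda\varphi+12K,
\end{equation}
where $c_1>0$ depends only on $c_0$ and $\sigma$. Take $\epsilon=c_1/10$. The first term on the right is at most the first term on the left if $r\geq1$, and at most $c_1$ if $r\leq1$. Since $1+r\leq2\ell$, the second term on the right is at most half of the second term on the left. The other half is at least $c_1\Lambda/2$. So~\eqref{check} holds if $c_1\Lambda/2>c_1+12K$. Finally, $\Phi\leq C(1+r)/\ell+2\eta t$. \qed

\section{Large Time Behavior in Arbitrary Media.}\label{secLTB}

\subsection{The Ergodic Problem.}
In an arbitrary medium the limit profile may grow like $|x|^\sigma$, so the integral defining $Iw$ may diverge. The divergence only affects an additive constant. For every Lipschitz function $\phi$ we may define
$$
\hat I\phi(x)=\int_{\R^N}\big[\phi(x+z)-\phi(x)-\mathbf 1_{B^c}(z)(\phi(z)-\phi(0))\big]\,\nu(dz).
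$$
The function $\hat I\phi$ is uniformly continuous. It depends continuously on $\phi$ under locally uniform convergence with bounded Lipschitz constants. It equals $I\phi-J\phi(0)$ whenever these integrals converge absolutely. The ergodic problem consists in finding $w$ and $k\in\R$ such that
\begin{equation}\label{Ehat}
-\hat Iw+H(x,Dw)=k\quad\mbox{in }\R^N.
\end{equation}
We call $w$ \textsl{admissible} if it is Lipschitz and $\sup_x|w(x+z)-w(x)|=o(|z|)$ as $|z|\to\infty$.

\begin{prop}\label{propunique}
Assume (M1), (M2), (H1). If $(w_1,k_1)$ and $(w_2,k_2)$ solve~\eqref{Ehat} with $w_1,w_2$ admissible, then $w_1-w_2$ is constant and $k_1=k_2$.
\end{prop}

\pf{} Let $v=w_1-w_2$ and $F=\hat Iv+k_1-k_2$. As in Lemma~\ref{lemadiff}, $-F\leq K|p|$ whenever $p$ is a supergradient of $v$, and $F\leq K|p|$ whenever $p$ is a subgradient. In particular $F$ is bounded. It is uniformly continuous, and $F(x)-F(y)$ is the integral in Lemma~\ref{lemacoupling}.

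Choose $\Lambda$ with $c_0(2-2^\sigma)\Lambda>4K$ and $R$ with $\Lambda R^{\sigma-1}\leq1$. Let $\Phi(r)=\epsilon(r+\Lambda\varphi(r))$, and suppose that $v(x)-v(y)-\Phi(|x-y|)$ has a positive supremum. By admissibility it is finite, and $|x-y|$ is bounded along a maximizing sequence. Translating $v$ and $F$, and subtracting constants from $v$, we may assume that it is attained at $(x,y)$, with $x\neq y$. Since $\Phi'\leq2\epsilon$, Lemma~\ref{lemacoupling} gives
$$
-4K\epsilon\leq F(x)-F(y)\leq-c_0(2-2^\sigma)\Lambda\epsilon,
$$
a contradiction. Letting $\epsilon\to0$, we find that $v$ is constant. Then $F=0$ and $k_1=k_2$. \qed

\subsection{Large Time Behavior.}

\begin{teo}\label{teoLTB}
Assume (M1), (M2), (H1), (H2). Then~\eqref{Ehat} has a unique solution $(w,k)$ with $w$ admissible and $w(0)=0$. It satisfies $|w(x)-w(y)|\leq C\min\{|x-y|,|x-y|^\sigma\}$. For every $u_0\in W^{1,\infty}(\R^N)$, the solution of~\eqref{CP} satisfies
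$$
\big|u(x,t)-u(y,t)-w(x)+w(y)\big|\leq C(1+|x-y|)(1+t)^{1-1/\sigma},
$$
with $C$ depending only on the data and $[u_0]$.
\end{teo}

\pf{} By Theorem~\ref{teoreg} and Lemma~\ref{lemadiff}, $v=u(\cdot,\cdot+h)-u$ belongs to $\cL(K,0)$, with $K$ independent of $h$ and $\|v(0)\|\leq Ch$. We apply Theorem~\ref{teoflat} and let $h\to0$:
$$
\Big|\frac d{dt}\big(u(x,t)-u(y,t)\big)\Big|\leq C(1+|x-y|)(1+t)^{-1/\sigma}\quad\mbox{for a.e. }t.
$$
The right-hand side is integrable because $\sigma<1$. Thus $w(x)=\lim_{t\to\infty}(u(x,t)-u(0,t))$ exists, with the stated error. Its modulus of continuity comes from Theorem~\ref{teoreg}.

The functions
$$
z_n(x,s)=u(x,n+s)-u(0,n)-\int_0^sJu(0,n+\tau)\,d\tau
$$
are equi-Lipschitz and solve $\partial_sz_n+H(x,Dz_n)=\hat Iu(x,n+s)$. A subsequence converges locally uniformly to $w(x)+\gamma(s)$, with $\gamma$ Lipschitz, and the right-hand side converges to $\hat Iw$. At a point $s_0>0$ where $\gamma$ is differentiable, the limit equation says that $w$ solves~\eqref{Ehat} with $k=-\gamma'(s_0)$. By Proposition~\ref{propunique}, $w$ does not depend on $u_0$. \qed

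\section{Comparison with the Fractional Heat Equation.}\label{secheat}

From now on $I=-(-\Delta)^{\sigma/2}$. Let $P_t$ be its semigroup and $\Gamma_t$ the kernel of $P_t$, which is radially decreasing. We use the classical estimates
\begin{equation}\label{heat}
\begin{gathered}
\Gamma_t(x)=t^{-N/\sigma}\Gamma_1(t^{-1/\sigma}x),\qquad\Gamma_1(x)\asymp(1+|x|)^{-N-\sigma},\\
|D\Gamma_t|\leq C_*t^{-1/\sigma}\Gamma_t .
\end{gathered}
\end{equation}
The two-sided bound is in~\cite{BG}. The gradient bound follows from it, since by subordination $|D\Gamma_t(x)|$ is $2\pi|x|$ times the kernel in dimension $N+2$; see~\cite{BJ}. The Green function is $G=\int_0^\infty\Gamma_t\,dt$, a multiple of $|x|^{\sigma-N}$. In this section constants depend only on $N,\sigma,K$. We set
$$
\theta(t)=KC_*\int_0^t(1+s)^{-1/\sigma}ds ,
$$
which is bounded because $\sigma<1$.

\begin{lema}\label{lemakernel}
Let each of $f_0,f_1$ be a nonnegative bounded function or a nonnegative multiple of a Dirac mass. If $|\partial_tv-Iv|\leq K|Dv|+P_1f_1$ and $|v(0)|\leq P_1f_0$, then
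$$
|v(t)|\leq C\Big(P_{t+1}f_0+\int_0^tP_{s+1}f_1\,ds\Big).
$$
In particular, $|v(t)|\leq CP_{t+1}(v(0)^*)$ for $v\in\cL(K,0)$.
\end{lema}

\pf{} By~\eqref{heat}, $\Psi_i(t)=e^{\theta(t)}P_{t+1}f_i$ satisfies $\partial_t\Psi_i-I\Psi_i=\theta'\Psi_i\geq K|D\Psi_i|$. Hence $\Psi(t)=\Psi_0(t)+\int_0^t\Psi_1$ satisfies $\partial_t\Psi-I\Psi\geq K|D\Psi|+P_1f_1$. Apply Lemma~\ref{lemadiff}(ii) to $\pm v-\Psi$. For the last statement, note that $|\phi|\leq CP_1\phi^*$. \qed

\begin{lema}\label{lemalinear}{\bf (Linearization at Large Times)}
If $v\in\cL(K,\eta)$ and $1\leq T\leq t$, then
$$
\|v(t)-P_{t-T}v(T)\|\leq CT^{\sigma-1}\|v(0)\|+C\eta t .
$$
\end{lema}

\pf{} Let $M=\|v(0)\|$ and $\tau=T^\sigma$. By Lemma~\ref{lemadiff}(ii), Theorem~\ref{teoflat} and~\eqref{heat},
\begin{align*}
\|P_\tau v(T)-v(T)\|&\leq CM\int\min\Big\{1,\frac{1+|z|}{T^{1/\sigma}}\Big\}\Gamma_\tau(z)\,dz+2\eta T\\
&\leq CM\big(T^{-1/\sigma}+\tau/T\big)+2\eta T\leq CMT^{\sigma-1}+2\eta T.
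\end{align*}
For $s\geq T$, the function $\Psi(s)=P_{s-T+\tau}v(T)$ solves $\partial_s\Psi=I\Psi$, and
$$
\int_T^\infty\|D\Psi(s)\|\,ds\leq C(M+\eta T)\tau^{1-1/\sigma}=C(M+\eta T)T^{\sigma-1}.
$$
Apply Lemma~\ref{lemadiff}(ii) to $\pm(v-\Psi)$ on $[T,t]$, with source $\eta+K\|D\Psi(s)\|$. Since $\|\Psi(t)-P_{t-T}v(T)\|\leq\|P_\tau v(T)-v(T)\|$, the result follows. \qed

\begin{cor}\label{corlocal}
If $v\in\cL(K,0)$, $T,\Lambda\geq1$ and $|x|\leq\Lambda/2$, then
$$
|v(x,2T)-P_Tv(T)(x)|\leq CT^{\sigma-1}\sup_{B_{2\Lambda}}|v(0)|+CT\Lambda^{-\sigma}\|v(0)\| .
$$
\end{cor}

\pf{} Let $M=\|v(0)\|$. Take a smooth $\zeta$ with $\mathbf 1_{B_\Lambda}\leq\zeta\leq\mathbf 1_{B_{2\Lambda}}$ and $|D\zeta|\leq2/\Lambda$. Then
$$
|I(\zeta v)-\zeta Iv|\leq M\int|\zeta(\cdot+z)-\zeta|\,\nu(dz)\leq CM\Lambda^{-\sigma}.
$$
It follows that $\zeta v\in\cL(K,CM\Lambda^{-\sigma})$. Indeed, where $\zeta>0$ we divide test functions by $\zeta$, and where $\zeta=0$ the function $\zeta v$ is differentiable with zero differential. Apply Lemma~\ref{lemalinear} to $\zeta v$, and use $|P_T((1-\zeta)v(T))(x)|\leq CMT\Lambda^{-\sigma}$. \qed

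\medskip
The last lemma says that, seen from far away, a localized perturbation looks like a point mass.

\begin{lema}\label{lemamass}
Let $v\in\cL(K,0)$ with $|v(0)|\leq\Gamma_1$, and let $d=\sum_{k\geq0}v(k)$. Then $|d(x)|\leq C(1+|x|)^{\sigma-N}$, and there is $\mu\in[-C,C]$ such that
$$
\int_{B_R}|d-\mu G|\,dx=o(R^\sigma)\quad\mbox{as }R\to\infty,
$$
uniformly with respect to $v$.
\end{lema}

\pf{} Lemma~\ref{lemakernel} gives $|v(t)|\leq C\Gamma_{t+1}$, and hence the bound on $d$. Let $2\leq T\leq t\leq2T$. Applying Lemma~\ref{lemalinear} from time $T/2$ on, we get
$$
|v(t)-P_{t-T}v(T)|\leq C\min\{T^{\sigma-1}T^{-N/\sigma},\Gamma_T\}.
$$
The integral of the right-hand side is at most $CT^{-\delta}$, with $\delta=\sigma(1-\sigma)/(N+\sigma)$. As $P_s$ is a contraction in $L^1$, summing over dyadic times gives
$$
\|v(t)-P_{t-T}v(T)\|_{L^1}\leq CT^{-\delta}\quad\mbox{for all }t\geq T.
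$$
So $\mu=\lim_{t\to\infty}\int v(t)$ exists, and $|\mu-\int v(T)|\leq CT^{-\delta}$. Moreover,
$$
\Big\|P_{t-T}v(T)-\Gamma_t\int v(T)\Big\|_{L^1}\leq C\int\Gamma_{T+1}(y)\,\|\Gamma_{t-T}(\cdot-y)-\Gamma_t\|_{L^1}\,dy,
$$
which tends to $0$ as $t\to\infty$. Hence $\|v(k)-\mu\int_k^{k+1}\Gamma_t\,dt\|_{L^1}\leq\epsilon_k$, where $\epsilon_k\to0$ does not depend on $v$. For each $M\geq1$,
$$
\int_{B_R}|d-\mu G|\leq\sum_{k\leq MR^\sigma}\epsilon_k+\sum_{k>MR^\sigma}CR^Nk^{-N/\sigma}\leq o(R^\sigma)+CM^{1-N/\sigma}R^\sigma .
$$
Since $N>\sigma$, we conclude by taking $M$ large. \qed

\section{Application to Random Equations.}\label{secrandom}

Let $(\Omega,\cF,\Prob)$ carry an ergodic measure-preserving action $(\tau_z)_{z\in\Z^N}$. A random function is \textsl{stationary} if $\phi(x+z,\omega)=\phi(x,\tau_z\omega)$ for $z\in\Z^N$. We let $Y=[0,1]^N$ and write, for such functions,
$$
\langle\phi\rangle=\E\int_Y\phi\,dx,\qquad\|\phi\|_q=\big(\E\sup_Y|\phi|^q\big)^{1/q}.
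$$
Throughout this section $H(x,p,\omega)$ is measurable, stationary, and satisfies (H1), (H2) uniformly in $\omega$. We denote by $u$ the solution of~\eqref{model} with $u_0=0$. It is stationary by uniqueness.

\subsection{The Ergodic Constant.}

\begin{prop}\label{propconstant}
If $v\in\cL(K,0)$ is stationary and uniformly bounded, then almost surely $v(t)$ converges locally uniformly to a deterministic constant. In particular, there is $c\in\R$ such that almost surely
\begin{equation}\label{defc}
u(x,t+h)-u(x,t)\to-ch\quad\mbox{as }t\to\infty,
\end{equation}
locally uniformly in $(x,h)$.
\end{prop}

\pf{} The kernel $\Gamma_s$ is an average of normalized indicator functions of balls, and $\|DP_sv(T)\|\to0$ as $s\to\infty$. So the ergodic theorem gives $P_sv(T)\to\langle v(T)\rangle$ locally uniformly, almost surely, for every integer $T$. By Lemma~\ref{lemalinear},
$$\limsup_{t\to\infty}\,\sup_{B_R}|v(t)-\langle v(T)\rangle|\leq CT^{\sigma-1}\quad\mbox{for every }R.$$
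This proves the first statement. Apply it to $u(\cdot,\cdot+h)-u$ for rational $h>0$. The limit divided by $h$ equals $\lim u(x,t)/t$, so it does not depend on $h$. Other values of $h$ follow from the bound on $\partial_tu$. \qed

\subsection{Stationary Solutions and the Rate of Convergence.}
We now add an independence assumption.

\medskip
\noindent{\bf (R)} \textsl{The medium $\omega=(\omega_z)_{z\in\Z^N}$ is a family of i.i.d.\ variables, $\tau$ is the shift, and there is $\rho$ such that $H(x,\cdot,\omega)$ depends only on the $\omega_z$ with $|z-x|\leq\rho$.}

\begin{teo}\label{teorandom}
Assume (R) and $N>2\sigma$, and let $\beta=\frac N{2\sigma}-1$. There is a stationary random function $w$ with the following properties.

(i) Almost surely $w$ is admissible, $\int|w|\,\Gamma_1\,dx<\infty$, and $w$ solves~\eqref{E} with the constant $c$ of~\eqref{defc}. Every admissible solution of~\eqref{Ehat} differs from $w$ by a constant.

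(ii) $\Prob(|w(x)|>s)\leq Ce^{-s^2/C}$ for all $x$ and $s>0$.

(iii) For every $q<\infty$ and $t\geq1$,
$$
\|u(t)+ct-w\|_q\leq C_q\,t^{-\beta}.
$$

(iv) If $\tilde u$ solves~\eqref{model} with stationary initial data, uniformly bounded in $W^{1,\infty}$, then there is a constant $k$ such that almost surely $\tilde u(t)+ct\to w+k$ locally uniformly.
\end{teo}

We use the bounded differences inequality~\cite{McD}. Suppose that a bounded function $X$ of independent variables changes by at most $c_z$ when the variable of index $z$ is changed. Then
\begin{equation}\label{McD}
\Prob(|X-\E X|>s)\leq2\exp\Big(-2s^2\Big/\sum_zc_z^2\Big).
\end{equation}

\pf{} \step{1}{Influence of one site} If $\omega,\omega'$ differ only at $z$, the two Hamiltonians agree for $|x-z|>\rho$. By Theorem~\ref{teoreg}, Lemma~\ref{lemadiff}(i) applies with $f=C\Gamma_1(\cdot-z)$. Then Lemma~\ref{lemakernel} gives
\begin{equation}\label{influence}
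|u(x,t,\omega)-u(x,t,\omega')|\leq C\int_0^t\Gamma_{s+1}(x-z)\,ds\leq C(1+|x-z|)^{\sigma-N}.
\end{equation}

\step{2}{Concentration of averages} Fix $h>0$ and let $v=u(\cdot,\cdot+h)-u$. Then $v\in\cL(K,0)$ and $|v|\leq Ch$. We claim that, for $T\geq2$,
\begin{equation}\label{conc}
\|P_Tv(2T)-\langle v(2T)\rangle\|_q\leq C_q(T+h)T^{-\beta-1}.
\end{equation}
Let $X(y)=P_{T-1}v(2T)(y)-\langle v(2T)\rangle$. By~\eqref{influence}, we may take
$$c_z=C\int_0^{2T+h}\Gamma_{T+s}(y-z)\,ds$$
in~\eqref{McD}. Since $\sum_z\Gamma_t(y-z)^2\leq Ct^{-N/\sigma}$ for $t\geq1$, Minkowski's inequality gives $(\sum c_z^2)^{1/2}\leq C(T+h)T^{-\beta-1}$. The function $\E v(2T)$ is periodic and bounded by $Ch$, so its Fourier series shows that $|\E X(y)|\leq Che^{-T/C}$. Thus the $L^q(\Omega)$ norm of $X(y)$ is bounded by the right-hand side of~\eqref{conc}, uniformly in $y$. Finally $\sup_Y|P_1X|\leq C\int|X|\,\Gamma_1\,dy$ by~\eqref{heat}, and the claim follows.

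\step{3}{Iteration} Set
$$a(T)=\|v(T)-\langle v(T)\rangle\|_q,\qquad\delta=\frac{1-\sigma}2,\qquad\Lambda=T^{(\beta+2)/\sigma}.$$
We may assume that $q$ is so large that $\Lambda^{N/q}\leq T^\delta$. By stationarity, the $L^q(\Omega)$ norm of $\sup_{B_{2\Lambda}}|v(T)-\langle v(T)\rangle|$ is at most $C\Lambda^{N/q}a(T)$. We apply Corollary~\ref{corlocal} to $v(\cdot,T+\cdot)-\langle v(T)\rangle$ and add~\eqref{conc}. For $T\geq T_1$, with $T_1$ a large constant, this gives
\begin{equation}\label{iter}
\|v(3T)-\langle v(2T)\rangle\|_q\leq CT^{-\delta}a(T)+C(T+h)T^{-\beta-1}.
\end{equation}
The left-hand side bounds both $a(3T)/2$ and $|\langle v(3T)\rangle-\langle v(2T)\rangle|$.

Fix an integer $j$ with $j\delta\geq\beta+1$, and let $T\geq\max\{h/2,1\}$. If $T\geq3^jT_1$, we apply~\eqref{iter} $j$ times, starting from $a(3^{-j}T)\leq Ch\leq CT$. We obtain
$$
a(T)\leq CT^{-\beta}+CT^{1-j\delta}\leq CT^{-\beta}.
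$$
For smaller $T$ this bound is trivial. Inserting it in~\eqref{iter}, we get
$$|\langle v(3T/2)\rangle-\langle v(T)\rangle|\leq CT^{-\beta}\quad\mbox{for }T\geq\max\{h,1\}.$$
We sum this along the times $(3/2)^nT$. Since $\langle v(t)\rangle\to-ch$ by~\eqref{defc}, we conclude that
\begin{equation}\label{cauchy}
\|u(T+h)-u(T)+ch\|_q\leq CT^{-\beta}\quad\mbox{for }T\geq1,\ 0\leq h\leq T .
\end{equation}

\step{4}{Conclusion} Summing~\eqref{cauchy} over dyadic times shows that $u(t)+ct$ has a stationary limit $w$ satisfying (iii). Taking $q\beta>1$ and using the Borel-Cantelli lemma, we get almost surely
\begin{equation}\label{as}
\int(u(n)+cn-w)^*\,\Gamma_1\,dx\to0\quad\mbox{as }n\to\infty,\ n\in\mathbb N .
\end{equation}
Together with~\eqref{defc} and $|\partial_tu|\leq C$, this shows that $u(t)+ct\to w$ locally uniformly and in $L^1(\Gamma_1dx)$. By Theorem~\ref{teoreg}, $w$ is admissible and $Iu(t)\to Iw$ locally uniformly. So $w$ solves~\eqref{E}, and Proposition~\ref{propunique} completes the proof of (i).

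The last bound in~\eqref{influence} is square summable because $N>2\sigma$. Applying~\eqref{McD} to $u(x,t)$ and letting $t\to\infty$ gives (ii). For (iv), apply Proposition~\ref{propconstant} to $\tilde u-u$. \qed

\subsection{Gaussian Fluctuations.}
For $\psi\in C_c^\infty(\R^N)$ let $\psi_R(x)=R^{-N/2-\sigma}\psi(x/R)$. Note that $G*\psi\in L^2(\R^N)$ when $N>2\sigma$.

\begin{teo}\label{teoCLT}
Under the assumptions of Theorem~\ref{teorandom}, there is $\kappa\geq0$ such that, for every $\psi\in C_c^\infty(\R^N)$,
$$
X_R=\int\psi_R\,(w-\E w)\,dx
$$
converges in law, as $R\to\infty$, to a centered Gaussian variable of variance $\kappa^2\|G*\psi\|_{L^2}^2$. If $\kappa>0$, then $\|u(t)+ct-w\|_2\geq t^{-\beta}/C$ for large $t$.

Moreover, $\kappa>0$ whenever
\begin{equation}\label{additive}
H(x,p,\omega)=H_0(x,p)-\sum_z\omega_zV(x-z),
\end{equation}
where $H_0$ is periodic, $V\in C_c(\R^N)$ is nonnegative and not identically zero, and the $\omega_z$ are real, bounded and not almost surely constant.
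\end{teo}

\pf{} Let $\omega^z$ be $\omega$ with $\omega_z$ replaced by an independent copy $\omega_z'$. Let $d_z=w(\cdot,\omega)-w(\cdot,\omega^z)$.

\step{1}{The effective mass of a site} Let $S_t$ and $S_t'$ be the solution operators for the Hamiltonians $H(\cdot,\cdot,\omega)-c$ and $H(\cdot,\cdot,\omega^z)-c$. Put
$$
a_n=S_n0=u(n)+cn,\qquad v_n(t)=S'_{t+1}a_n-S'_ta_{n+1}.
$$
Since $[a_n]\leq C$, Theorem~\ref{teoreg} shows that the $v_n$ are equi-Lipschitz and belong to $\cL(K,0)$ for a fixed $K$. As in~\eqref{influence},
$$|v_n(0)|=|S_1'a_n-S_1a_n|\leq C\Gamma_1(\cdot-z).$$
Hence $|v_n(t)|\leq C\Gamma_{t+1}(\cdot-z)$. By Lemma~\ref{lemakernel},
$$|S'_ta_n-S'_ta_{n'}|\leq CP_{t+1}(a_n-a_{n'})^*.$$
So~\eqref{as} implies that almost surely $v_n$ converges locally uniformly to some $v\in\cL(K,0)$. We let $n\to\infty$ in the telescoping identity
$$
S_n'0-S_n0=\sum_{k=0}^{n-1}v_{n-k-1}(k)
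$$
and obtain $-d_z=\sum_kv(k)$ by dominated convergence. By Lemma~\ref{lemamass}, there is a bounded random variable $\mu_z$ such that $e_z=d_z(\cdot+z)-\mu_zG$ satisfies
\begin{equation}\label{ez}
|e_z|\leq CG,\qquad\int_{B_R}|e_z|\,dx=o(R^\sigma),
\end{equation}
uniformly in $z$ and in the medium. The number $\mu_z$ is determined by $d_z$. In particular it changes sign when $\omega_z$ and $\omega_z'$ are exchanged.

\step{2}{Martingale approximation} Order $\Z^N$ lexicographically. Let $\cF_z$ and $\cF_z^-$ be generated by the $\omega_y$ with $y\leq z$ and $y<z$, respectively. We have the orthogonal decomposition $X_R=\sum_z\Delta_z$, where
$$
\Delta_z=\E[X_R|\cF_z]-\E[X_R|\cF_z^-]=\E\Big[\int\psi_R\,d_z\,dx\,\Big|\,\cF_z\Big].
$$
Indeed, this is a finite telescoping sum for functions of finitely many sites, and such functions are dense in $L^2(\Omega)$.

The field $\xi_z=\E[\mu_z|\cF_z]$ is bounded and stationary, and $\E[\xi_z|\cF_z^-]=0$ by antisymmetry. Let $\alpha_R(z)=R^{-N/2}(G*\psi)(z/R)$. Then
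$$\Delta_z-\alpha_R(z)\xi_z=\E[r_z|\cF_z],\qquad r_z=\int\psi_R(x)\,e_z(x-z)\,dx.$$
By~\eqref{ez}, $R^{N/2}|r_z|\leq C(1+|z|/R)^{\sigma-N}$. Also by~\eqref{ez}, $R^{N/2}r_z\to0$ uniformly for $|z|\leq MR$, for each $M$. Since $2(N-\sigma)>N$, it follows that $\sum_z\E r_z^2\to0$. By orthogonality,
$$
X_R-\sum_z\alpha_R(z)\xi_z\to0\quad\mbox{in }L^2(\Omega).
$$

\step{3}{The limit} Put $\kappa^2=\E\xi_0^2$. We have $\max_z|\alpha_R(z)\xi_z|\leq CR^{-N/2}$. By the ergodic theorem,
$$\sum_{|z|\leq MR}\alpha_R(z)^2\xi_z^2\to\kappa^2\int_{B_M}|G*\psi|^2\,dx\quad\mbox{in probability}.$$
These are the hypotheses of the martingale central limit theorem~\cite{McL}: the differences tend to zero uniformly, and the sum of their squares converges in probability to a constant. So the sum over $|z|\leq MR$ is asymptotically Gaussian with this variance. The remaining sum has variance at most $CM^{2\sigma-N}$. Letting $M\to\infty$ proves the convergence in law, and also that $\E X_R^2\to\kappa^2\|G*\psi\|_{L^2}^2$.

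\step{4}{Optimality of the rate} Let $\kappa>0$ and fix $\psi\not\equiv0$. By Jensen's inequality, $\sum_z(P_{s+1}|\psi_R|(z))^2\leq C\|\psi_R\|^2_{L^2}$. So~\eqref{influence} and~\eqref{McD} show that the standard deviation of $\int\psi_Ru(t)$ is at most $Ct\|\psi_R\|_{L^2}=CtR^{-\sigma}$. Take $R=Mt^{1/\sigma}$ with $M$ large. For large $t$, the standard deviation of $\int\psi_R(u(t)+ct-w)$ is then bounded below by a positive constant. It is also at most $CR^{N/2-\sigma}\|u(t)+ct-w\|_2$. This gives the lower bound.

\step{5}{Positivity of $\kappa$} Assume~\eqref{additive} and $\omega_0>\omega_0'$. Then $d=d_0$ is nonnegative by comparison, and it tends to zero at infinity. As in Lemma~\ref{lemadiff},
\begin{equation}\label{dsuper}
-Id+K|Dd|\geq(\omega_0-\omega_0')V\geq0 .
\end{equation}
Thus $d\not\equiv0$. At a zero of $d$ we would have $Id>0$, contradicting~\eqref{dsuper}. So $d>0$.

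The function $\Psi_0=\int_0^\infty e^{-\theta(s)}\Gamma_{s+1}\,ds$ is comparable to $(1+|x|)^{\sigma-N}$. By the computation in Lemma~\ref{lemakernel}, it satisfies $-I\Psi_0+K|D\Psi_0|\leq\Gamma_1$. Take $\zeta\in C_c^\infty(B)$ with $\zeta\geq0$ and $\zeta\not\equiv0$. Then $I\zeta\geq\Gamma_1/C$ outside $B$. For $\Lambda$ large, $\Psi=\Psi_0+\Lambda\zeta$ therefore satisfies $-I\Psi+K|D\Psi|<0$ outside $B$.

Choose $\epsilon>0$ with $\epsilon\Psi\leq d$ on $\bar B$. A positive maximum of $\epsilon\Psi-d$ would lie outside $\bar B$ and contradict~\eqref{dsuper}. Hence $d\geq\epsilon\Psi$ everywhere, and $\mu_0>0$ by~\eqref{ez}. By antisymmetry,
$$\E[\xi_0\omega_0]=\E[\mu_0\omega_0]=\tfrac12\E[\mu_0(\omega_0-\omega_0')]>0,$$
so that $\kappa>0$. \qed

\section{Examples.}\label{secex}

Our results apply to $H=b(x)|p|^m-f(x)$ with $m\geq1$, where $b,f$ are bounded and uniformly continuous and $\inf b>0$. They also apply to nonconvex examples such as $(|p|^2-1)^2-f(x)$, and to $(1+|p|^2)^{m/2}-f(x)$ for every $m>\sigma$. Replacing $H$ by $H(x,P+p)$ gives stationary correctors for every slope $P$. The following examples show the limits of the theory.

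\subsection{The Rate and the Dimension.}
Let $\sigma<1$ and $f\in W^{1,\infty}(\R^N)$. The function $u=\int_0^tP_sf\,ds$ has gradient bounded by some $L$, so it solves~\eqref{model} with $H=((|p|-L)^+)^2-f(x)$. If $f=\arctan x_1$, then $\partial_{x_1}P_sf\asymp s^{-1/\sigma}$ on $B$ for large $s$. So the rate in~\eqref{intro1} is attained.

If $f=\sum\omega_zV(x-z)$ is as in~\eqref{additive}, with $V$ Lipschitz, the variance of $u(0,t)$ increases to a positive multiple of $\sum_z(G*V)(z)^2$. This sum is infinite when $N\leq2\sigma$. So Theorem~\ref{teorandom} requires $N>2\sigma$.

\subsection{Arbitrary Media with $\sigma\geq1$.}

\begin{prop}
For each $\sigma\in[1,2)$ there is a convex Hamiltonian satisfying (H1), (H2) for which the solution of~\eqref{model} with $u_0=0$ is such that $u(e_1,t)-u(0,t)$ has no limit.
\end{prop}

\pf{} We use functions of $x_1$ alone, so we may take $N=1$. Let $g(x)=\sin\log\log(3+x^2)$, let $W$ be its odd primitive, and set
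$$f(x)=-C_\sigma\int_0^\infty\frac{W(x+z)+W(x-z)-2W(x)}{z^{1+\sigma}}\,dz,$$
where $C_\sigma$ is the normalizing constant of $I$. The numerator is bounded by $C\min\{z,z^2\}$. It is also bounded by $Cz^2/(1+|x|)$ for $z\leq|x|/2$, and by $4|x|$ for all $z$, since $W$ is odd. So $f$ is bounded, including when $\sigma=1$. Its derivative $f'=-Ig$ is bounded too.

The function $u=\int_0^tP_sf\,ds$ satisfies $\partial_xu=g-P_tg$, which is bounded by $2$. Hence $u$ solves~\eqref{model} with $H=((|p|-2)^+)^2-f(x)$. For each $y\neq0$ we have $g(\ell y)-g(\ell)\to0$ as $\ell\to\infty$. Therefore $P_tg-g(t^{1/\sigma})\to0$ locally uniformly, and $g(t^{1/\sigma})$ has no limit. \qed

\subsection{Independent Media with $\sigma>1$.}
Let $V$ be smooth with $\mathbf 1_{B_{1/3}}\leq V\leq\mathbf 1_{B_{1/2}}$. Let the $\omega_z$ be independent and uniform on $\{0,1\}$, and put $f=\sum\omega_zV(x-z)$.

\begin{prop}
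Let $\sigma\in(1,2)$, $H=|p|^2-f(x)$ and $u_0=0$. Almost surely $u(0,t)/t\to0$ and $u(0,t)\to+\infty$. In particular $u(0,t)+ct$ is unbounded for every $c$.
\end{prop}

\pf{} We have $u\geq0$. Almost surely, for each $R$ there is a ball $B_R(x_0)$ on which $f=0$. The function $\phi=2(R^2+|x-x_0|^2)^{1/2}$ satisfies $|D\phi|^2\geq f$ and $|I\phi|\leq CR^{1-\sigma}$. By comparison, $u\leq\phi+CR^{1-\sigma}t$. Hence $u(0,t)/t\to0$.

By the Borel-Cantelli lemma, almost surely for all large $T$, every point of $B_{T^2}$ is within distance $R=(\log T)^2$ of a site with $\omega_z=1$. Take $\zeta\in C_c^\infty(B_{1/4})$ with $0\leq\zeta\leq1$ and $\zeta(0)=1$. Set
$$
\psi=\sum_z\omega_z\zeta(\cdot-z),\qquad\underline u=\epsilon(\psi-1)+\eta\,t\,\zeta(x/T^2),\qquad\eta=\epsilon^2R^{-N-\sigma}.
$$
For $t\leq T$ and $T$ large, both $|D(t\zeta(\cdot/T^2))|$ and $|I(t\zeta(\cdot/T^2))|$ are at most $1$. We estimate $\partial_t\underline u-I\underline u+|D\underline u|^2$ in three regions. Where $f=1$, it is at most $C\epsilon$. At the other points of $B_{T^2}$, the function $\psi$ vanishes nearby and $I\psi\geq R^{-N-\sigma}/C$, so it is at most $3\eta-\epsilon R^{-N-\sigma}/C$. At the remaining points it equals $-I\underline u\leq0$.

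Thus, for a fixed small $\epsilon$, $\underline u$ is a subsolution on $[0,T]$ with $\underline u(0)\leq0$. We conclude that $u(0,T)\geq\epsilon^2T(\log T)^{-2(N+\sigma)}-\epsilon$. \qed

\medskip
For $\sigma=1$ the function $\theta$ grows logarithmically, and our method does not decide whether Theorem~\ref{teorandom} holds for disorder of arbitrary strength.

\end{document}
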